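# Computability of Data-Word Transductions with Unrestricted Copying

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study relations between infinite data words that are specified by non-deterministic streaming transducers. Besides registers for data values, these machines have variables holding words, which they may concatenate and copy without restriction. We prove that functionality, $k$-valuedness, (uniform) continuity and (uniform) computability are decidable over every effective oligomorphic data domain. A program computing the specified function can be synthesised whenever one exists.

To our knowledge these results are new even over finite alphabets, where they show that equivalence of copyful streaming string transducers on infinite words is decidable. Earlier procedures require either finite inputs or a bound on copying. The main step is an effective compactness theorem for equations between infinite morphic words.

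## Introduction

**Synthesis of stream processors.** A specification can determine one infinite output for each infinite input and still have no implementation, because an early output letter may depend on the whole input. Exibard, Filiot, Lhote and Reynier [EFLR22] showed how to detect this for transducers with finitely many data registers. They decide whether such a transducer defines a function, and whether that function is computable.

**From registers to word variables.** A register transducer cannot store an unbounded part of its input, so it cannot reverse a packet or send it twice. Streaming transducers [AČ11] add variables holding words. If the updates are *copyless*, then over finite alphabets they define the regular functions of infinite words, for which equivalence [AFT12] and computability [DFKL22] are decidable. We allow arbitrary updates, such as $(x,y):=(xy,x)$. Over finite words, this gives the HDT0L transductions, whose equivalence problem is decidable [CK86, FR14].

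**From finite to infinite words.** The methods for finite words compare the outputs when the input ends. Two machines with the same infinite output need never have printed the same finite word at the same time.

For example, let two machines compute words $x,y$ from a prefix of the input and print $x$. Afterwards, the first reacts to each letter $a$ by printing $y$ and executing $(x,y):=(xy,x)$, and ignores the letter $b$. The second does the same with $a$ and $b$ exchanged. If both letters occur infinitely often, the machines print the same morphic image of the Fibonacci word. Yet either can be arbitrarily many substitution steps ahead.

Nor can one simply test whether one finite output is always a prefix of the other. For unary outputs, this is the undecidable inequality problem for $\mathbb N$-rational series [SS78].

**Contributions.**

1. We give an algorithm that decides whether a positive Boolean combination of equalities between infinite morphic words holds along all paths of a finite graph of substitutions (Theorem 3.5). It computes a finite test set. This is the core of the paper.
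2. We deduce that functionality and $k$-valuedness of streaming register transducers are decidable over effective oligomorphic domains. Over finite alphabets, equivalence of functional transducers is decidable (Theorem 4.1).
3. We prove that continuity and uniform continuity are decidable (Theorem 4.5), and that they coincide effectively with computability and uniform computability (Theorem 4.6).

The proof encodes words as power series. Section 2 decides linear identities between certain multivariate series. Section 3 takes these identities as axioms of a first-order theory. Noetherianity gives finite test sets, and we show that their correctness is provable in the theory. They can therefore be found by searching for proofs.

**Related work.** On a single input, comparing two machines is the equality problem for morphic words. Published algorithms cover purely morphic words [CH84] and primitive morphisms [Dur12]; see also [Zan24]. Section 2 proves from scratch the more general single-input statement that we need as a tool. Our subject is the quantification over all inputs, which a procedure for each single input does not settle.

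The backward search for a test set follows Culik and Karhumäki [CK86]. They use Ehrenfeucht's compactness property [AL85] and Makanin's algorithm, and the latter is not available for our equations. Polynomial encodings and ascending chains of ideals are used in [Hon00, BDSW17, SMK18].

Section 2 is inspired by the lifting theorems of Mahler's method [AF20]. Lemma 2.2 is an elementary relative of the estimates for valuations in [BKMS15], proved by a Følner counting argument. Lemma 2.5 is in the spirit of the Cobham–Durand theorem [Dur11], and the density argument in Lemma 2.4 follows [BGT15]. Critical patterns and the passage from continuity to computability are adapted from [DFKL22, EFLR22].

## 1. Data, words and transducers

### 1.1. Data as logical structures

Let $\mathbb D$ be a countable structure over a finite signature with equality and at least one constant. It is *oligomorphic* if each $\mathbb D^k$ has finitely many orbits under automorphisms. Every orbit is then first-order definable [Boj19].

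We call $\mathbb D$ *effective* if its elements are effectively encoded, first-order formulas with parameters can be evaluated, and the number of orbits of $\mathbb D^k$ is computable from $k$. Formulas for the orbits can then be found by enumeration. Examples are $(\mathbb N,=,0)$, $(\mathbb Q,<,0)$, and finite alphabets whose letters are all constants.

### 1.2. Words and morphisms

We write $W[{:}i]$ for the prefix of $W$ of length $i$, and $W[i]$ for the letter that follows it. Morphisms between free monoids have finite alphabets and are non-erasing. For $\sigma:X\to X^+$, a letter $b$ is *fixed* if $\sigma(b)=b$, *bounded* if $|\sigma^n(b)|$ is bounded, and *growing* if it is not bounded.

An *iterative word* is a word
$$A=w\,\sigma(w)\,\sigma^2(w)\cdots,$$
given by $\sigma$ and $w\in X^+$. We assume that every letter of $X$ occurs in $A$, so $|\sigma^n(b)|=O(|\sigma^n(w)|)$. *Accelerating* by $p$ replaces $(\sigma,w)$ with $(\sigma^p,\ w\sigma(w)\cdots\sigma^{p-1}(w))$ and preserves $A$. A *morphic word* is given as $\alpha\varphi(A)$, with $\alpha$ a finite word and $\varphi$ a morphism. We call $A$ its *base*.

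We use standard facts on growth [SS78, CLR16]. The number of occurrences of $c$ in $\sigma^n(b)$ is a linear recurrence sequence with a computable closed form. After a suitable acceleration, each of these sequences is eventually zero or asymptotic to $\kappa n^d\lambda^n$, with $\kappa>0$ and $\lambda\ge1$. If $|\sigma^n(w)|$ is polynomially bounded, we can arrange that they are eventually polynomials with rational coefficients.

The *degree* of $A$ is $d$ if $|\sigma^n(w)|=\Theta(n^d)$, and $\infty$ if the growth is exponential. Words of degree $0$ are effectively ultimately periodic. Two iterative words are *compatible* if they have the same degree or one has degree $0$.

### 1.3. Streaming register transducers

A *streaming register transducer* (SRT) has finitely many states, an initial state, a set of final states, a finite set $R$ of registers and a finite set $Z$ of variables. Registers initially hold constants, and variables hold the empty word. Each of its finitely many transitions reads one data value and does the following.

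- It applies a quantifier-free test to this value and the registers, and changes state.
- For each register, it keeps the content, stores the input value, or guesses an arbitrary value.
- It prints a word of $(Z\cup R)^*$ and performs a simultaneous assignment $Z\to(Z\cup R)^*$. Both use the new register contents and the old variable contents.

An infinite run is *accepting* if it visits final states infinitely often and prints an infinite word. The accepting runs from the initial configuration define a relation on $\mathbb D^\omega$. The SRT is *$k$-valued* if each input has at most $k$ outputs, and *functional* if it is $1$-valued. Taking $Z=\emptyset$ gives the transducers of [EFLR22].

### 1.4. Continuity and computability

A partial function $f:\mathbb D^\omega\to\mathbb D^\omega$ is *continuous* if, for all $x\in\operatorname{dom}f$ and all $k$, there is an $n$ such that
$$y\in\operatorname{dom}f\text{ and }y[{:}n]=x[{:}n]\quad\Longrightarrow\quad f(y)[{:}k]=f(x)[{:}k].$$
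It is *uniformly continuous* if $n$ can be chosen independently of $x$.

It is *computable* if a Turing machine with a write-only output tape prints $f(x)$ in the limit on each $x\in\operatorname{dom}f$. It is *uniformly computable* if, in addition, a computable function of $k$ bounds the number of letters read before $k$ letters are printed.

## 2. Linear identities between iterative series

### 2.1. A bound on cancellation

**Definition 2.1.** A *frame* consists of:

- a totally ordered abelian group $\Gamma$;
- a field $\mathbb F$ of characteristic $2$ with a valuation $\operatorname{ord}:\mathbb F\to\Gamma\cup\{\infty\}$;
- a homomorphism $\gamma\mapsto z^\gamma$ from $\Gamma$ to $\mathbb F^\times$, with $\operatorname{ord}z^\gamma=\gamma$;
- a subring $\mathcal P$ containing every $z^\gamma$, with a map $\deg:\mathcal P\setminus\{0\}\to\Gamma$ such that, whenever defined,
$$\deg(P+Q)\le\max(\deg P,\deg Q),\qquad \deg(z^\gamma P)=\gamma+\deg P,\qquad \operatorname{ord}P\le\deg P.$$

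The *standard frame* is $\mathbb F_2((z))$, with $\mathcal P$ the Laurent polynomials. Frames form a first-order class, so they are closed under ultrapowers. In any frame, the finite sums of monomials form a copy of the group algebra $\mathbb F_2[\Gamma]$.

**Lemma 2.2 (Bounded cancellation).** Let $\Lambda$ be a subgroup of $\Gamma$. Let $P_1,\dots,P_r\in\mathcal P$ be linearly independent over $\mathbb F_2[\Lambda]$, with $-D\le\operatorname{ord}P_i$ and $\deg P_i\le D$. For all $a_i\in\mathbb F_2[\Lambda]$, not all zero,
$$\operatorname{ord}\sum_i a_iP_i\ \le\ \min_i\operatorname{ord}a_i+4rD.$$

*Proof.* After renumbering and dividing by a monomial, assume $\operatorname{ord}a_1=\min_i\operatorname{ord}a_i=0$. Put $Q=\sum a_iP_i$, and let $S$ be the finite set of exponents of the $a_i$. The group generated by $S$ is free abelian of finite rank. For a large box $B$ in it, the set $B'=\{\mu\in B:\mu+S\subseteq B\}$ satisfies $|B'|\ge|B|/2$.

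The elements $z^\mu P_i$, for $\mu\in B$, form a basis $(g_j)$ of an $\mathbb F_2$-space of dimension $r|B|$. Replace $z^\mu P_1$ with $z^\mu Q$ for every $\mu\in B'$. This change is unitriangular for the lexicographic order on $(\mu,i)$, so it gives another basis $(f_j)$.

Sort the $f_j$ by increasing order and the $g_j$ by increasing degree. By dimension, the span of $f_j,f_{j+1},\dots$ meets the span of $g_1,\dots,g_j$ in a nonzero element. Hence $\operatorname{ord}f_j\le\deg g_j$. Summing over $j$ and cancelling $r\sum_{\mu\in B}\mu$ gives
$$|B'|\operatorname{ord}Q-r|B|D\le r|B|D.$$
Thus $\operatorname{ord}Q\le4rD$. ∎

### 2.2. Iterative series

Order $\mathbb Z^k$ lexicographically, and call the first coordinate of $\gamma$ its *height* $\operatorname{ht}\gamma$. Let $\mathcal A=\mathbb F_2[\mathbb Z^k]$. The series with finitely many terms below each height form a domain. Its fraction field is a frame with $\mathcal P=\mathcal A$.

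Take coefficients $c:X\to\mathcal A$ and weights $\theta:X\to\mathbb Z^k$ of positive height. Extend $\theta$ additively to words, and put
$$\langle W\rangle=\sum_i c(W[i])\,z^{\theta(W[{:}i])}.$$
If $A$ is iterative, we call $\langle A\rangle$ an *iterative series with base $A$*.

**Theorem 2.3.** Given $c_0\in\mathcal A$ and iterative series $F_1,\dots,F_m$ whose bases belong to a compatible pair, it is decidable whether $c_0+\sum_jF_j=0$.

A nonzero sum is detected by computing coefficients, so it suffices to semi-decide vanishing. Multiplying an iterative series by an element of $\mathcal A$ changes only its coefficients. A series with a base of degree $0$ becomes an element of $\mathcal A$ after multiplication by a suitable nonzero $1+z^\gamma$. We may therefore assume that all bases have the same nonzero degree.

Let $F_j$ be given by $A_j,\sigma_j,w_j,\theta_j$ and its coefficients. Write $\theta^j_n(b)$ and $P^j_n(b)$ for the weight and the series of $\sigma_j^n(b)$. Write $o^j_n$ and $F_{j,n}$ for the weight and the series of $w_j\cdots\sigma_j^{n-1}(w_j)$. Then
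$$F_j=F_{j,n}+z^{o^j_n}\sum_{i\ge0}z^{\theta^j_n(A_j[{:}i])}P^j_n(A_j[i]).\tag{1}$$

We divide the series into classes according to their speed.

- **Finite degree $d$.** Here $\operatorname{ht}\theta^j_n(w_j)\sim\kappa_jn^d$, with $\kappa_j$ rational. Put $j,j'$ in one class if $\kappa_j/\kappa_{j'}$ is the $(d+1)$-th power of a rational. Acceleration by $p$ multiplies $\kappa_j$ by $p^{d+1}$, so we can make $\kappa_j$ constant on each class. The polynomials $\operatorname{ht}o^j_n$ in a class then have the same leading term.
- **Infinite degree.** Form one class for each base. Let their growths be $n^d\lambda^n$ and $n^e\mu^n$. If $d=e$ and $\log\lambda/\log\mu$ is rational, accelerate to get $\lambda=\mu$ and merge the classes.

Each class now has a scale $L_n=n^d\lambda^n\to\infty$. For $j,j'$ in the class, the sequences $\operatorname{ht}\theta^j_n(b)/L_n$ and $\operatorname{ht}(o^j_n-o^{j'}_n)/L_n$ converge. The limit of $\operatorname{ht}\theta^j_n(w_j)/L_n$ is positive.

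A last common acceleration makes all these recurrences jointly non-degenerate: no quotient of distinct nonzero characteristic roots is a root of unity. By the Skolem–Mahler–Lech theorem, every integer combination of the $\theta^j_n(b)$ and $o^j_n$ is then eventually zero or eventually nonzero.

### 2.3. Series of the same speed

**Lemma 2.4.** If all $F_j$ belong to one class, the vanishing of $G=c_0+\sum_jF_j$ is semi-decidable.

*Proof.* Put $G_n=c_0+\sum_jF_{j,n}$. Let $\Lambda$ be the group generated by the sequences $\theta^j_n(b)$ and $o^j_n-o^{j'}_n$, modulo eventual equality. For $\gamma\in\Lambda$, the limit $\nu(\gamma)=\lim\operatorname{ht}\gamma_n/L_n$ is a computable algebraic number. For $a\in\mathbb F_2[\Lambda]$, let $\nu(a)$ be the least value of $\nu$ on its exponents, with $\nu(0)=\infty$.

A *certificate* consists of $a_0,\dots,a_p\in\mathbb F_2[\Lambda]$ and an infinite arithmetic progression on which
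$$\sum_{i=0}^p a_i(n)\,G_{n+i}=0.\tag{2}$$
We also require that $a=\sum_i a_i$ is nonzero and that $\nu(a)=\min_i\nu(a_i)$.

*Certificates can be checked.* The tuple
$$\mathbf x_n=\bigl(G_n,\ z^{o^j_n},\ z^{\theta^j_n(b)},\ P^j_n(b)\bigr)_{j,b}$$
satisfies $\mathbf x_{n+1}=\Phi(\mathbf x_n)$ for a polynomial map $\Phi$ over $\mathbb F_2$. After multiplication by a monomial, (2) has the form $\rho(\mathbf x_n)=0$ for a polynomial $\rho$. Let $q$ be the difference of the progression. Compute the ideals $(\rho,\rho\circ\Phi^q,\dots,\rho\circ\Phi^{qi})$ until two consecutive ones agree. All later ones then agree, so only finitely many $n$ need testing.

*A certificate implies $G=0$.* On the progression,
$$a(n)G=\sum_i a_i(n)(G-G_{n+i}).$$
For large $n$, the exponents of $a(n)$ are distinct. If $G\ne0$, the order of the left side therefore has height $\nu(a)L_n+o(L_n)$. By (1), the order of the right side has height at least $\nu(a)L_n+\min_j\operatorname{ht}o^j_n-o(L_n)$. This is a contradiction, since $\operatorname{ht}o^j_n=\Omega(L_n)$.

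*If $G=0$, there is a certificate.* Consider the ultrafilters on $\mathbb N$ all of whose members have positive upper density. Every set of positive upper density belongs to one. Each determines the ideal of polynomials over $\mathbb F_2$ that vanish at $\mathbf x_n$ for almost all $n$. By Noetherianity, choose such an ultrafilter $\mathfrak u$ whose ideal $I$ is maximal among these ideals.

Let $N_0\in\mathfrak u$ be the set of $n$ at which all of $I$ vanishes. Since $N_0$ has positive upper density, so does $N_0\cap(N_0-q)$ for some $q\ge1$. An ultrafilter of our kind containing this intersection has an ideal containing both $I$ and $I\circ\Phi^q$. Maximality gives $I\circ\Phi^q\subseteq I$, and hence $N_0+q\subseteq N_0$. It is thus enough to establish (2) for $\mathfrak u$-almost all $n$.

Work in the ultrapower frame, whose exponent group contains $\Lambda$. Let $E_i$ be the class of the sequence $(z^{-o^1_n}G_{n+i})_n$. By (1), all $E_i$ lie in the $\mathbb F_2[\Lambda]$-module generated by $E_0$ and the $P^j_n(b)$. So they have a finite maximal independent subfamily $(E_i)_{i\in J}$.

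Since $G=0$, we have $G_{n+i}=\sum_j(F_j-F_{j,n+i})$. The order and degree of each nonzero $E_i$ therefore have height $O(L_n)$ in absolute value. Moreover, $\lim_{\mathfrak u}\operatorname{ht}(\operatorname{ord}E_i)/L_n$ tends to infinity with $i$.

For $p>\max J$, write $a_pE_p=\sum_{i\in J}a_iE_i$ with $a_p\ne0$. If $p$ is large enough, Lemma 2.2 gives $\nu(a_i)>\nu(a_p)$ for every $i\in J$. This is a certificate. ∎

### 2.4. Series of different speeds

**Lemma 2.5.** Let $G_s$ be the sum of the series in class $s$. If $c_0+\sum_sG_s=0$, there is a nonzero $\delta\in\mathcal A$ such that $\delta G_s\in\mathcal A$ for every $s$.

*Proof.* Assume there are at least two classes. We choose a level $n_s(N)$ for each class and a common scale $L(N)$, all tending to infinity with $N$. Write $\theta^j,o^j,P^j$ for the data of $F_j$ at the level of its class. We require two properties.

**(a)** Each $\operatorname{ht}\theta^j(b)/L$ converges, $\operatorname{ht}\theta^j(w_j)/L$ has a positive limit, and $\operatorname{ht}(o^j-o^1)=O(L)$.

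**(b)** Let $\Omega_s\subseteq\mathbb R$ be the group generated by the limits of $\operatorname{ht}\theta^j(b)/L$ for $j$ in class $s$. Then $\Omega_s\cap\Omega_{s'}=\{0\}$ for $s\ne s'$.

In finite degree $d$, let $n_s(N)$ be the first level at which some $o^j_n$ in class $s$ has height at least $N$, and let $L=N^{d/(d+1)}$. Then (a) holds. If $\kappa_s$ is the leading coefficient shared by the class, then
$$\Omega_s\subseteq\mathbb Q\cdot((d+1)/\kappa_s)^{d/(d+1)}.$$
The definition of the classes gives (b).

In infinite degree there are two classes. Every $x>0$ is a limit of ratios $m^e\mu^m/(n^d\lambda^n)$ with $n,m\to\infty$. Indeed, the real $m$ for which the ratio equals $x$ is
$$\frac{\log\lambda}{\log\mu}\,n+\frac{d-e}{\log\mu}\log n+\text{constant}+o(1),$$
and this sequence is dense modulo $1$. If the first coefficient is irrational, this follows by considering long intervals on which $\log n$ is almost constant. Otherwise $d\ne e$, and we restrict $n$ to multiples of the denominator of that coefficient. Take such levels $n,m$ and $L=n^d\lambda^n$. Then (a) holds, and (b) fails for only countably many $x$.

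Pass to a non-principal ultrapower over $N$. Let $\Lambda$ be the group of exponents of height $O(L)$, and put $\nu(\gamma)=\lim\operatorname{ht}\gamma/L$. Define
$$E=z^{-o^1}\Bigl(c_0+\sum_s\sum_{j\in s}F_{j,n_s}\Bigr),\qquad P_{j,b}=z^{o^j-o^1}P^j(b).$$
The nonzero elements among these have order and degree in $\Lambda$. For $E$, this uses (1) and the vanishing of the total sum. Choose a maximal $\mathbb F_2[\Lambda]$-independent subfamily $(Q_\beta)$. There are $\delta\ne0$, $e_\beta$ and $a_{j,b,\beta}$ in $\mathbb F_2[\Lambda]$ with
$$\delta E=\sum_\beta e_\beta Q_\beta,\qquad \delta P_{j,b}=\sum_\beta a_{j,b,\beta}Q_\beta.\tag{3}$$

Consider the formal series
$$H_{s,\beta}=\sum_{j\in s}\sum_{i\ge0}a_{j,A_j[i],\beta}\,z^{\theta^j(A_j[{:}i])}.$$
By (a), each has finitely many terms below any value of $\nu$. Truncate the inner sums at $i<p$. By (1), the $\nu$-value of the order of $\sum_\beta(e_\beta+\sum_sH^{<p}_{s,\beta})Q_\beta$ tends to infinity with $p$. Lemma 2.2 therefore gives
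$$e_\beta+\sum_sH_{s,\beta}=0\qquad\text{for every }\beta.$$

Each exponent of $H_{s,\beta}$ must thus occur in $e_\beta$ or in some $H_{s',\beta}$ with $s'\ne s$. The $\nu$-values of the exponents of $H_{s,\beta}$ lie in finitely many cosets of $\Omega_s$. By (b), a coset of $\Omega_s$ and a coset of $\Omega_{s'}$ share at most one point. Hence $H_{s,\beta}$ is a finite sum.

It remains to return to an actual index $N$. The $\theta^j(b)$ and the exponents of the coefficients in (3) generate a free abelian group of finite rank. Representing a basis by sequences gives homomorphisms $\pi_N$ from this group to $\mathbb Z^k$. For almost all $N$, the map $\pi_N$ sends each $\theta^j(b)$ to its $N$-th term, $\pi_N(\delta)\ne0$, and (3) holds at $N$.

The weights have positive height, so only finitely many terms in the definition of $H_{s,\beta}$ are sent to any given exponent. We can therefore apply $\pi_N$ term by term, and the result lies in $\mathcal A$. Now (1) gives $\pi_N(\delta)G_s\in\mathcal A$. ∎

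*Proof of Theorem 2.3.* Search for $\delta\ne0$ and $c_s$ in $\mathcal A$ with $\delta c_0+\sum_sc_s=0$, together with certificates that each $c_s+\delta G_s$ vanishes. By Lemmas 2.4 and 2.5, this search succeeds exactly when the given sum is zero. ∎

## 3. Equations between infinite words

A *tail* over a finite alphabet $Z$ is a word given as $\varphi(A)$, where every letter of the iterative word $A$ occurs infinitely often. By removing the first blocks of its base, we can write any morphic word as a finite word followed by a tail.

An *equation* has the form $\alpha U=\beta V$, where $\alpha,\beta\in Z^*$ and $U,V$ are tails with compatible bases. A morphism $h:Z\to\{0,1\}^+$ *satisfies* it if $h(\alpha U)=h(\beta V)$. Its *sort* consists of the two bases and the sets of letters occurring in $U$ and in $V$. A *clause* is a finite disjunction of equations, and its sort is the tuple of their sorts.

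### 3.1. A first-order theory

For a finite or infinite word $W$ over $Z$ and weights $\ell=(\ell_b)_{b\in Z}$, put
$$S_{W,b}(\ell)=\sum_{i:\,W[i]=b}z^{\ell(W[{:}i])}.$$
Extend the language of frames with a function symbol $S_{U,b}:\Gamma^Z\to\mathbb F$ for every tail $U$ and letter $b$. For finite $W$, the displayed sum is already a term. The theory $\mathsf{Th}$ has the following axioms.

**(T1)** The axioms of frames.

**(T2)** For each $U,b,n$: if all $\ell_c$ are positive, then
$$\operatorname{ord}\bigl(S_{U,b}(\ell)-S_{U[{:}n],b}(\ell)\bigr)\ge\ell(U[{:}n]).$$

**(T3)** Let $\theta:Z\to\mathbb Z^k$ have positive heights, let the tails $U_j$ have bases in a compatible pair, and suppose that $c_0+\sum_jc_jS_{U_j,b_j}(\theta)=0$, with $c_j\in\mathbb F_2[\mathbb Z^k]$. For each such true identity, an axiom states that
$$\pi(c_0)+\sum_j\pi(c_j)S_{U_j,b_j}(\pi\theta)=0$$
for every homomorphism $\pi:\mathbb Z^k\to\Gamma$ with all $\pi\theta(b)>0$. Here $\pi$ is quantified as a $k$-tuple of elements of $\Gamma$.

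The series $S_{U,b}(\theta)$ is iterative, with the same base as $U$. By Theorem 2.3, the axioms are therefore recursively enumerable. They hold in the standard frame. For (T3), the reason is that $\pi$ sends only finitely many terms to each exponent.

A *point* in a model is a tuple $(\ell_b,P_b)_{b\in Z}$, where $\ell_b>0$ and $P_b\in\mathcal P$ is zero or satisfies $0\le\operatorname{ord}P_b\le\deg P_b\le\ell_b$. It *satisfies* $\alpha U=\beta V$ if
$$\sum_b\Bigl(S_{\alpha,b}(\ell)+S_{\beta,b}(\ell)+z^{\ell(\alpha)}S_{U,b}(\ell)+z^{\ell(\beta)}S_{V,b}(\ell)\Bigr)P_b=0.$$
A morphism $h$ gives the standard point $\ell_b=|h(b)|$, $P_b=\sum_i h(b)[i]z^i$, which satisfies the same equations as $h$.

Replacing each $z^{\ell_b}$ with an indeterminate $t_b$ turns $S_{W,b}$ into an element of $\mathbb F_2[[t]]$, where $t=(t_b)_{b\in Z}$. To the equation $e$ above we associate
$$[e]=\bigl((S_{\alpha,b}+S_{\beta,b})_b,\ (t^\alpha S_{U,b})_b,\ (t^\beta S_{V,b})_b\bigr)\in\bigl(\mathbb F_2[[t]]^Z\bigr)^3,$$
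where $t^\alpha$ is the product of the indeterminates along $\alpha$. For a clause $\Theta=e_1\vee\dots\vee e_m$, put $[\Theta]=[e_1]\otimes\dots\otimes[e_m]$.

**Proposition 3.1.** Let $\Theta_0,\dots,\Theta_s$ be clauses of the same sort, with $[\Theta_0]$ in the $\mathbb F_2[[t]]$-module generated by $[\Theta_1],\dots,[\Theta_s]$. Then $\mathsf{Th}$ proves that every point satisfying $\Theta_1,\dots,\Theta_s$ satisfies $\Theta_0$.

The difficulty is that the coefficients of the dependence are arbitrary power series, about which the theory says nothing. We show that in each model they can be eliminated.

### 3.2. From linear dependence to provability

By Gödel's completeness theorem, it suffices to fix a model and a point in it. Let $K$ be the fraction field of $\mathbb F_2[\Gamma]$. Let $\mathbb H$ be the Hahn field of series over $\mathbb F_2$ with well-ordered support in $\Gamma$. Thus $K$ is a valued subfield of both $\mathbb F$ and $\mathbb H$.

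By Neumann's lemma, $t_b\mapsto z^{\ell_b}$ defines a ring homomorphism $\mathbb F_2[[t]]\to\mathbb H$. Write $\psi_{U,b}\in\mathbb H$ for the image of $S_{U,b}$, to distinguish it from $S_{U,b}(\ell)\in\mathbb F$.

Fix a sort of equations, and consider only tails occurring in equations of this sort. There is a $K$-linear map $\varepsilon$ to $\mathbb F$, defined on the span of $1$ and the $\psi_{U,b}$, with
$$\varepsilon(1)=1,\qquad\varepsilon(\psi_{U,b})=S_{U,b}(\ell).$$

To see this, take a linear relation in $\mathbb H$ with coefficients in $\mathbb F_2[\Gamma]$. Its exponents and the $\ell_b$ generate a free abelian group of finite rank. No nontrivial nonnegative combination of the $\ell_b$ is zero. By Gordan's theorem of the alternative, some homomorphism from this group onto $\mathbb Z$ is positive on all $\ell_b$. Identify the group with $\mathbb Z^k$ so that this homomorphism is the height. Then (T3) transfers the relation to $\mathbb F$.

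Let $L_1$ and $L_2$ be the largest $\ell_b$ among the letters of the left and right tails, respectively. They depend only on the sort. By symmetry assume $L_1\le L_2$, and put
$$C_i=\{\gamma\in\Gamma:\ -nL_i\le\gamma\le nL_i\text{ for some }n\in\mathbb N\}.$$
We call $C_1$ the *scale* of the left tails and $C_2$ that of the right tails.

Every letter of a tail occurs infinitely often. So if $U$ has scale $C_i$ and $\tau\in C_i$, axiom (T2) gives a finite partial sum $\tilde\psi$ of $\psi=\psi_{U,b}$ with
$$\operatorname{ord}(\psi-\tilde\psi)\ge\tau\ \text{ in }\mathbb H,\qquad \operatorname{ord}(\varepsilon(\psi)-\tilde\psi)\ge\tau\ \text{ in }\mathbb F.\tag{4}$$

Let $M\subseteq\mathbb F$ be the $K$-span of all $P_b$, and let $M_i$ be the span of those with $\ell_b\in C_i$. Let $\Psi_i\subseteq\mathbb H$ be the $K$-span of the $\psi_{U,b}$ for tails of scale $C_i$. On $\Psi_i\otimes_KM_i$, define $\operatorname{ev}(\psi\otimes P)=\varepsilon(\psi)P$.

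Call a finite family $(x_j)$ in $\mathbb F$ or $\mathbb H$ *$C_i$-orthogonal* if
$$\operatorname{ord}\Bigl(\sum_jc_jx_j\Bigr)-\min_j\operatorname{ord}c_j\in C_i$$
for all $c_j\in K$, not all zero.

**Lemma 3.2.** Choose bases $(\psi_a)$ of $\Psi_i$ and $(P_b)$ of $M_i$ among their generators. All finite subfamilies of $(\psi_a)$ and of $(\varepsilon(\psi_a)P_b)$ are $C_i$-orthogonal. In particular, $\operatorname{ev}$ is injective on $\Psi_i\otimes M_i$.

*Proof.* After clearing denominators and shifting, consider coefficients $c_{ab}\in\mathbb F_2[\Gamma]$ of least order $0$. The elements $\psi_a$, $\varepsilon(\psi_a)$ and $P_b$ have nonnegative order. Thus terms of the $c_{ab}$ with exponents above $C_i$ contribute only at orders above $C_i$, and we may discard them.

The series $\chi_b=\sum_ac_{ab}\psi_a$ now have exponents in $C_i$, and they are not all zero by independence. So $\mu=\min_b\operatorname{ord}\chi_b$ belongs to $C_i$. The same argument without the index $b$ proves the assertion about $(\psi_a)$.

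Let $r=\dim M_i$, and let $D$ be the largest $\ell_b$ in $C_i$. Apply (4) with $\tau>\mu+4rD$ in $C_i$. The finite sums $\sum_ac_{ab}\tilde\psi_a$ have least order $\mu$. By Lemma 2.2, the order of $\sum_{a,b}c_{ab}\tilde\psi_aP_b$ lies between $0$ and $\mu+4rD$. Replacing $\tilde\psi_a$ with $\varepsilon(\psi_a)$ makes an error of order at least $\tau$, so it preserves this order. ∎

Substitute $t_b=z^{\ell_b}$ in $[e]$, and send each of its three components $(x_b)_b$ to $\sum_b x_b\otimes P_b$. This gives a triple
$$(p,\eta,\zeta)\in\mathcal E:=M\times(\Psi_1\otimes M_1)\times(\Psi_2\otimes M_2)\ \subseteq\ (\mathbb H\otimes_KM)^3.$$
The point satisfies $e$ exactly when this triple lies in the $K$-subspace
$$\mathcal N=\{(p,\eta,\zeta)\in\mathcal E:\ p+\operatorname{ev}\eta+\operatorname{ev}\zeta=0\}.$$

**Lemma 3.3.** Every element of $\mathcal E$ in the $\mathbb H$-span of $\mathcal N$ belongs to $\mathcal N$.

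*Proof.* Write
$$(p_0,\eta_0,\zeta_0)=\sum_{j\ge1}g_j\,(p_j,\eta_j,\zeta_j),$$
where $g_j\in\mathbb H$ and the finitely many triples on the right are $K$-independent elements of $\mathcal N$. After a change of basis over $K$, the nonzero $p_j$ with $j\ge1$ are independent. Since $p_0\in M$, their coefficients $g_j$ belong to $K$. Subtracting these terms, we may assume that all $p_j$, including $p_0$, are zero. Then $\operatorname{ev}\eta_j=\operatorname{ev}\zeta_j$ for $j\ge1$.

If $C_1=C_2$, Lemma 3.2 gives $\eta_j=\zeta_j$ for $j\ge1$. Hence $\eta_0=\zeta_0$, and we are done. Assume now that $C_1\ne C_2$, so $L_2$ is above $C_1$. We prove that every $g_j$ belongs to $K$. Below, $j$ ranges over the positive indices.

*Step 1: normalising the $\eta_j$.* They are $K$-independent. Indeed, $\sum c_j\eta_j=0$ implies $\operatorname{ev}\sum c_j\zeta_j=0$, and hence $\sum c_j\zeta_j=0$ by Lemma 3.2.

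Write their coordinates in the basis $(\psi_a\otimes P_b)$ as the rows of a matrix. Choose a maximal square submatrix whose determinant has least order, and change the basis of triples by its inverse. By Cramer's rule, all entries now have nonnegative order, and an identity submatrix is present. Lemma 3.2 shows that the family $(\operatorname{ev}\eta_j)=(\operatorname{ev}\zeta_j)$ is $C_1$-orthogonal.

*Step 2: the $\zeta_j$ are $\mathbb H$-independent.* Let $\mathcal O\subseteq\mathbb H$ be the ring generated by $\mathbb F_2[\Gamma]$ and the $\psi_{U,b}$ of scale $C_2$. Each element of $\mathcal O$ has finitely many exponents in $[0,\tau]$ for every $\tau\in C_2$, because this holds for a monomial times a product of such series.

The coordinates of the $\zeta_j$ in the basis $(P_b)$ lie in $\operatorname{Frac}\mathcal O$. So if the $\zeta_j$ are dependent, there is a relation $\sum_jh_j\zeta_j=0$ with $h_j\in\mathcal O$ of least order $0$.

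Write $\zeta_j=\sum_{a,b}c_{jab}\psi_a\otimes P_b$, with $c_{jab}\in K$. By Step 1, $\operatorname{ord}\operatorname{ev}\zeta_j\in C_1\subseteq C_2$. By Lemma 3.2, there is a positive $\tau_0\in C_2$ with $\operatorname{ord}c_{jab}\ge-\tau_0$ for all indices.

Put $\tau=\tau_0+L_2$. Truncate each $h_j$ at $\tau$ to obtain $\tilde h_j\in\mathbb F_2[\Gamma]$, and choose $\tilde\psi_a$ as in (4). For each $b$ we have $\sum_{j,a}h_jc_{jab}\psi_a=0$, so
$$\operatorname{ord}\sum_{j,a}\tilde h_jc_{jab}\tilde\psi_a\ge L_2.$$
This is a statement about an element of $K$, so it also holds in $\mathbb F$. By (4), it remains true there with $\varepsilon(\psi_a)$ in place of $\tilde\psi_a$. Multiplying by $P_b$ and summing gives $\operatorname{ord}\sum_j\tilde h_j\operatorname{ev}\zeta_j\ge L_2$. The $\tilde h_j$ have least order $0$, which contradicts Step 1.

Cramer's rule, applied to $\zeta_0=\sum g_j\zeta_j$, now gives $g_j\in\operatorname{Frac}\mathcal O$.

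*Step 3: descending to $K$.* The basis $(\psi_a)$ of $\Psi_1$ remains independent over $\operatorname{Frac}\mathcal O$. Otherwise, take a relation with coefficients in $\mathcal O$ of least order $0$, and truncate these at $L_2$. The resulting $K$-linear combination has order at least $L_2$, contrary to its $C_1$-orthogonality.

We can therefore compare coefficients of $\psi_a\otimes P_b$ in $\eta_0=\sum g_j\eta_j$. The identity submatrix of Step 1 shows that each $g_j$ is a coordinate of $\eta_0$, and so belongs to $K$. ∎

*Proof of Proposition 3.1.* Let $\mathcal V_i$ be the quotient of $(\mathbb H\otimes M)^3$ by the $\mathbb H$-span of the space $\mathcal N$ for the $i$-th sort in the clauses. By Lemma 3.3, an equation of this sort is satisfied exactly when its image in $\mathcal V_i$ is zero.

A pure tensor over a field is zero exactly when one of its factors is zero. Hence a clause $\Theta$ is satisfied exactly when $[\Theta]$ has image zero in the tensor product of the $\mathcal V_i$ over $\mathbb H$. This condition is preserved by $\mathbb F_2[[t]]$-linear combinations. ∎

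### 3.3. Deciding equations along all paths

The next lemma, proved in Appendix A, removes the compatibility assumption.

**Lemma 3.4.** Let $A,B$ be iterative words whose degrees satisfy $1\le\deg A<\deg B$. One can compute an ultimately periodic word $A^\circ$ such that $\alpha g(A)=\beta h(B)$ implies $g(A)=g(A^\circ)$, for all binary words $\alpha,\beta$ and all morphisms $g,h$ into $\{0,1\}^+$.

A *system* is a finite graph with an alphabet $Z_q$ at each vertex and a morphism $\varphi_e:Z_{q'}\to Z_q^+$ on each edge $e:q\to q'$. Each initial vertex $q$ has a morphism $h_q:Z_q\to\{0,1\}^+$. For a path $u=e_1\cdots e_n$, put $\varphi_u=\varphi_{e_1}\circ\dots\circ\varphi_{e_n}$. If $u$ starts at an initial vertex $q$, call it *initial* and put $h_u=h_q\circ\varphi_u$. Thus $h_u$ gives the values of the variables after $u$.

**Theorem 3.5.** Given a system, a vertex $q_f$ and a positive Boolean combination of equalities between morphic words over $Z_{q_f}$, it is decidable whether $h_u$ satisfies the combination for every initial path $u$ ending at $q_f$.

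*Proof.* By Lemma 3.4, an equality $\alpha\varphi(A)=\beta\varphi'(B)$ with $1\le\deg A<\deg B$ is equivalent to
$$\alpha\varphi(A)=\alpha\varphi(A^\circ)\quad\wedge\quad\alpha\varphi(A^\circ)=\beta\varphi'(B).$$
Both new equalities have compatible bases. Passing to conjunctive normal form, it suffices to treat one clause $\Theta$.

Let $\mathcal C_q$ be the set of clauses $\varphi_v(\Theta)$, where $v$ ranges over the paths from $q$ to $q_f$. Search for finite sets $\mathcal S_q\subseteq\mathcal C_q$, with $\Theta\in\mathcal S_{q_f}$, and for proofs in $\mathsf{Th}$ of the following statements. For each edge $e:q\to q'$ and each $\Theta'\in\mathcal S_{q'}$, every point satisfying $\mathcal S_q$ satisfies $\varphi_e(\Theta')$.

The search terminates. Each $\mathcal C_q$ has finitely many sorts. Since $\mathbb F_2[[t]]$ is Noetherian, finitely many clauses of each sort generate the module spanned by the vectors of all clauses of that sort in $\mathcal C_q$. Take these as $\mathcal S_q$, adding $\Theta$ at $q_f$. Proposition 3.1 supplies the proofs.

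By soundness in the standard frame, if $h$ satisfies $\mathcal S_q$, then $h\circ\varphi_e$ satisfies $\mathcal S_{q'}$. By induction on paths, $\mathcal S_q$ is therefore equivalent to $\mathcal C_q$. It remains to test whether $h_q$ satisfies $\mathcal S_q$ at each initial vertex. This uses Theorem 2.3 with $k=1$. ∎

Suppose now that the system has *output letters* $o_1,\dots,o_m$, present in every alphabet, such that each $\varphi_e(o_i)$ begins with $o_i$. The $i$-th output of an infinite initial path $u$ is the limit of $h_{u[{:}n]}(o_i)$. A path is *productive* if, for each $i$, it has infinitely many edges with $|\varphi_e(o_i)|>1$. This means that all outputs are infinite.

**Corollary 3.6.** It is decidable whether some productive initial path has pairwise distinct outputs.

*Proof.* At each vertex $q$ from which a productive path starts, choose one of the form $v_0v^\omega$. Write $\varphi_v(o_i)=o_iw_i$, and put
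$$W_i=\varphi_{v_0}\bigl(o_i\,w_i\,\varphi_v(w_i)\,\varphi_v^2(w_i)\cdots\bigr).$$
If $u$ is an initial path to $q$, the outputs of $uv_0v^\omega$ are the words $h_u(W_i)$.

On a productive path with pairwise distinct outputs, all the mismatches appear after a finite prefix $u$. They persist when $u$ is followed by the chosen path instead. So it suffices to apply Theorem 3.5 to $\bigvee_{i<j}W_i=W_j$ at each such $q$. ∎

## 4. Oligomorphic data

Fix an SRT $T$ over an effective oligomorphic structure.

### 4.1. Deciding functionality

We define a system $\mathcal G(m,r)$ that follows $m$ runs on a common input and keeps $r$ data values $d_1,\dots,d_r$. Let $\chi(d)\in\{0,1\}^r$ record which of these values equal $d$.

A vertex consists of the states of the $m$ copies, the orbit of their register contents together with $(d_1,\dots,d_r)$, and the set of nonempty variables in each copy. Its alphabet consists of these variables, the letters $0,1$, and output letters $o_1,\dots,o_m$. The initial vertices correspond to the initial configurations and all choices of the $d_i$. Initially $o_i$ has value $0$, and the letters $0,1$ always denote themselves.

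An edge is an orbit of simultaneous steps of the copies on one input value. Its morphism performs their assignments and appends their printed words to the $o_i$. Empty variables are deleted, and each register is replaced with the $\chi$-code of its content. The system is finite and computable.

Every tuple of runs on a common input, with a choice of the $d_i$, projects to a path. Conversely, every finite or infinite path lifts from any representative of its first vertex, by applying an automorphism at each edge. The outputs of the path are the words $0\chi(y_i)$, where the $y_i$ are the outputs of the runs. A path is *accepting for copy $i$* if it visits final states of that copy and extends $o_i$, both infinitely often.

**Theorem 4.1.** Given $T$ and $k\ge1$, it is decidable whether $T$ is $k$-valued. In particular, functionality is decidable, as is agreement of two functional SRTs on their common domain. Over finite alphabets, equivalence of functional SRTs is decidable.

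*Proof.* Take $m=k+1$ and $r=\binom m2$. Restrict $\mathcal G(m,r)$ to the vertices from which some path is accepting for all copies.

Suppose $m$ accepting runs have pairwise distinct outputs. For each pair, include among the $d_i$ one of the two values at a mismatching position. The projected path is productive and has pairwise distinct outputs. Conversely, given such a path, take a finite prefix containing all its mismatches, extend it to a path accepting for all copies, and lift it. Corollary 3.6 therefore decides $k$-valuedness.

Two functions agree on their common domain exactly when their union is functional. Over finite alphabets the domains are effectively $\omega$-regular, so their equality is also decidable. ∎

### 4.2. Characterizing continuity

Assume that $T$ defines a function $f$, and let $q$ be a vertex of $\mathcal G(2,1)$. A *continuation for copy $i$ at $q$* is an infinite word
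$$W=\lim_n\varphi_{\pi[{:}n]}(o_i)\in Z_q^\omega,$$
where $\pi$ is an accepting path of $\mathcal G(1,1)$ from the projection of $q$ to copy $i$. If $v$ is a loop at $q$, then $\varphi_v(W)$ is again a continuation. Loops are nonempty.

**Definition 4.2.** A *critical pattern* consists of an initial path $u$ to a vertex $q$, a loop $v$ at $q$, continuations $W_1,W_2$ for the two copies, and a number $k$, such that $h_u\varphi_v^n(W_1)$ and $h_u\varphi_v^n(W_2)$ differ within their first $k$ letters for every $n$. It is *final* if $v^\omega$ is accepting for copy $1$.

**Proposition 4.3.** The function $f$ is not uniformly continuous if and only if there is a critical pattern. It is not continuous if and only if there is a final one.

*Proof.* Given a pattern, lift $uv^\omega$ to two runs on an input $x$. After $uv^n$, lift the two continuations separately. This gives two inputs in $\operatorname{dom}f$ that agree with $x$ on at least $n$ letters and whose images differ within $k$ letters. So $f$ is not uniformly continuous. If the pattern is final, then $x\in\operatorname{dom}f$ and $f$ is discontinuous at $x$.

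Conversely, suppose inputs with arbitrarily long common prefixes have outputs differing within $k-1$ letters. For such a pair, choose accepting runs and let $d_1$ be a value at a mismatch. Project the runs on the common prefix to $\mathcal G(2,1)$.

Annotate each vertex of this path with the value of each letter, truncated to length $k$. There are finitely many annotations, and the next one is determined by the current one and the edge. On a sufficiently long path, an annotated vertex repeats. This gives $u$ and $v$, and the parts of the two runs after $u$ give $W_1,W_2$. The first $k$ letters of $h_u\varphi_v^n(W_i)$ do not depend on $n$, so the pattern is critical.

If $f$ is discontinuous at $x$, always use the same accepting run on $x$ as the first run. Look for the repetition among times separated by a visit of this run to a final state and by a nonempty output. The resulting pattern is final. ∎

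We next reduce to finitely many loops. For a morphism $\sigma:Z\to Z^+$ and a growing letter $b$, write $\sigma(b)=y_b\hat b\cdots$, where $\hat b$ is the first growing letter. Call $\sigma$ *settled* if it maps bounded letters to words of fixed letters and $b\mapsto\hat b$ is idempotent.

Every such morphism has a computable settled power. Indeed, taking powers iterates the map $b\mapsto\hat b$, and high iterates of a bounded letter consist of letters that $\sigma$ permutes.

Let $\sigma$ be settled, let $b$ be growing, and put $y=y_{\hat b}$. For $n\ge2$, the word $\sigma^n(b)$ begins with $\sigma(y_b)\sigma(y)^{n-2}y\hat b$. Its limit is the morphic word
$$\sigma^\omega(b)=\begin{cases}\sigma(y_b)\,\sigma(y)^\omega&\text{if }y\text{ is nonempty},\\ \sigma(y_b)\,\hat b\,w\,\sigma(w)\,\sigma^2(w)\cdots&\text{if }\sigma(\hat b)=\hat bw.\end{cases}$$

For an infinite word $W$, the limit $\sigma^\omega(W)$ of $\sigma^n(W)$ therefore exists. It is $\sigma(W)$ if $W$ has no growing letter. Otherwise it is $\sigma(Y)\sigma^\omega(b)$, where $Yb$ is the prefix of $W$ ending at its first growing letter. These formulas give the following property.

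**(∗)** For every $k$ and all large $m$, the word $\sigma^m(W)$ has a prefix $Fc$ such that $F$ consists of fixed letters, $\sigma(c)$ begins with $c$, and $|\sigma^n(Fc)|\ge k$ for all large $n$.

Indeed, either the limit consists of fixed letters and we take a long prefix of it, or we take $c=\hat b$.

**Lemma 4.4 (Finitely many loops).** One can compute a finite list of loops with settled morphisms such that, if there is a critical pattern, there is one whose loop is in the list. The same holds for final patterns.

*Proof.* The *profile* of a path $v$ records its endpoints and whether it visits a final state of copy $1$. For every letter $b$, it also records the first letter of $\varphi_v(b)$ and whether $|\varphi_v(b)|=1$. There are finitely many profiles, and the profile of a concatenation is determined by those of its factors. So we can compute one loop for each profile realised by a loop. Put a settled power of each in the list.

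Take a critical pattern, and replace $v$ with a power such that $\sigma=\varphi_v$ is settled. By (∗), there are $m,n$ and prefixes $F_ic_i$ of $W_i'=\sigma^m(W_i)$ such that $h_{uv^n}(F_1c_1)$ and $h_{uv^n}(F_2c_2)$ differ within their first $k$ letters.

Let $v'$ be the listed loop obtained from the profile of $v$. Its morphism fixes the letters of $F_i$ and sends $c_i$ to a word beginning with $c_i$. Hence $F_ic_i$ is a prefix of $\varphi_{v'}^j(W_i')$ for every $j$. So $(uv^n,v',W_1',W_2',k)$ is critical. It is final if the original pattern is. ∎

### 4.3. Deciding continuity and computability

**Theorem 4.5.** Continuity and uniform continuity are decidable for functions defined by SRTs over an effective oligomorphic structure.

*Proof.* By Proposition 4.3 and Lemma 4.4, it suffices to decide whether a given loop $v$ at $q$, with $\sigma=\varphi_v$ settled, occurs in a critical pattern. This holds exactly when
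$$h_u\sigma^\omega(W_1)\ne h_u\sigma^\omega(W_2)\tag{5}$$
for some initial path $u$ to $q$ and some continuations $W_1,W_2$. For the implication from (5) to a pattern, replace $u$ with $uv^n$ for large $n$.

We build a system with two new output letters, both initially $0$. It first follows a path $u$ of $\mathcal G(2,1)$ without extending them. At $q$, it may save all current values and start following two independent paths of $\mathcal G(1,1)$, one for each copy. These paths must stay among the vertices from which an accepting path starts.

After a prefix $\pi$ of either path, a current letter $x$ stands for the word $\varphi_\pi(x)\in Z_q^+$. Let $Y$ be the longest prefix of this word made of letters bounded for $\sigma$. The system stores $h_u\sigma(Y)$, and its vertex remembers the letter following $Y$, if there is one. To perform an assignment, it concatenates the stored values up to and including the first one with a remembered letter. Empty values are recorded in the vertex, as before.

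The stored value for $o_i$ grows only on the right, and the $i$-th new output follows it. If $o_i$ acquires a remembered letter $b$, the system stops following the $i$-th path. It then appends the morphic word $h_u\sigma^\omega(b)$ block by block, using the saved values.

Every triple $(u,W_1,W_2)$ gives a productive path whose outputs are the two sides of (5), preceded by $0$. Conversely, at any finite stage the two followed paths can be extended to accepting ones. The outputs so far are prefixes of the outputs for the resulting triple. Thus (5) is satisfiable exactly when the new system has a productive initial path with distinct outputs. Corollary 3.6 decides this. ∎

**Theorem 4.6.** A function defined by an SRT over an effective oligomorphic structure is computable if and only if it is continuous. It is uniformly computable if and only if it is uniformly continuous. Both properties are decidable, and a machine computing the function can be constructed whenever one exists.

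*Proof.* A machine prints each output prefix after reading a finite input prefix. So (uniform) computability implies (uniform) continuity.

Conversely, let
$$B_{n,k}=\{(x[{:}n],f(x)[{:}k]):x\in\operatorname{dom}f\}\subseteq\mathbb D^{n+k}.$$
This is a union of orbits, and we can compute which orbits it contains. Indeed, a Büchi register automaton can store a candidate tuple and simulate $T$, keeping only the first $k$ values of each variable. Its acceptance is decided on the finite graph of orbits of its configurations. We thus obtain a first-order definition of $B_{n,k}$.

For $k=1,2,\dots$, the machine reads input until the prefix read so far, of length $n$, has exactly one image under $B_{n,k}$. It finds this image by enumeration and prints its last letter. If $f$ is continuous, every stage terminates on every $x\in\operatorname{dom}f$, and the machine prints $f(x)$.

If $f$ is uniformly continuous, there is a least $n$ for which $B_{n,k}$ is functional. This $n$ is computable from $k$ and bounds the input read during the first $k$ stages. Decidability follows from Theorem 4.5. ∎

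## Future work

Our algorithms search for certificates and proofs, and we obtain no complexity bound. Bounding the size of the test sets in Theorem 3.5 would be a first step towards one.

We have not treated the non-oligomorphic domain $(\mathbb N,<)$, which [EFLR22] handles for register transducers. Sections 2 and 3 do not depend on the data domain. What remains is to combine Lemma 4.4 with a characterization of the loops that can be iterated in $\mathbb N$.

Finally, Theorem 4.6 produces a Turing machine. We do not know whether every continuous function defined by an SRT has an extension defined by a deterministic SRT.

## Appendix A. Proof of Lemma 3.4

Let $A=w\sigma(w)\cdots$ have finite degree $d\ge1$. Consider the multigraph with an edge $b\to c$ for each occurrence of $c$ in $\sigma(b)$. Polynomial growth forces its nontrivial strongly connected components to be simple cycles. After acceleration, we can therefore order the letters as $b_1,\dots,b_N$ so that $\sigma(b_i)$ uses only $b_1,\dots,b_i$ and contains $b_i$ at most once. We may also assume that $w$ contains every letter.

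**Definition of $A^\circ$.** Let $b$ be the first growing letter in this order. Then $\sigma(b)=yby'$, where $yy'$ is a nonempty word of bounded letters. The iterates of a word of bounded letters are eventually constant.

If $y'$ is nonempty, let $v$ be the eventual value of $\sigma^n(y')$, and cut $w=w_1w_2$ just after an occurrence of $b$. Otherwise, let $v$ be the eventual value of $\sigma^n(y)$, and cut just before an occurrence of $b$. In both cases $\sigma(v)=v$. With $u=w_2\sigma(w_1)$, we have
$$A=w_1\,u\,\sigma(u)\,\sigma^2(u)\cdots.$$
Call the position before $\sigma^n(u)$ the *$n$-th cut*. It is adjacent to a factor $v^{n-O(1)}$, on the same side for every large $n$. Define
$$A^\circ=w_1\,u\,\sigma(u)\cdots\sigma^{N-1}(u)\,v^\omega.$$

Suppose that $x=\alpha g(A)=\beta h(B)$, and put $\rho=g(v)$. If $g\sigma^n(u)$ commutes with $\rho$ for every $n\ge N$, then $g(A)=g(A^\circ)$. Assume that commutation fails for some $n\ge N$. We derive a contradiction.

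**Commutation fails on an arithmetic progression.** Let $G_i$ be the free group on $b_1,\dots,b_i$. We claim that $\sigma^n(G_i)$ is independent of $n\ge i$. By induction, let $H'$ be the stable image of $G_{i-1}$. If $\sigma(b_i)\in G_{i-1}$, then $\sigma^n(G_i)=H'$ for $n\ge i$. Otherwise $\sigma^{n+1}(b_i)\in H'\sigma^n(b_i)H'$ for $n\ge i$, which also proves the claim.

Thus $\sigma$ maps the finitely generated group $H=\sigma^N(G_N)$ onto itself. The commutator $\kappa$ of $\sigma^N(u)$ and $v$ belongs to $H$, and $g\sigma^n(\kappa)\ne1$ for some $n$. Since free groups are residually finite, a homomorphism $\pi$ to a finite group $Q$ preserves this inequality.

Precomposition with $\sigma$ is injective on the finite set $\operatorname{Hom}(H,Q)$. So $n\mapsto\pi g\sigma^n(\kappa)$ is periodic. Commutation therefore fails on an infinite arithmetic progression.

**Many different run lengths.** Put $p=|\rho|$. A *run* is a maximal occurrence in $x$ of a factor with period $p$ and length at least $2p$. Distinct runs overlap in fewer than $p$ letters.

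For large $n$, let $R_n$ be the run containing the power of $\rho$ adjacent to the image of the $n$-th cut. Then $|R_n|\to\infty$. If $R_n=R_{n+1}$, the word $g\sigma^n(u)$ commutes with $\rho$. Hence there is a fixed $q$ such that $R_n$ lies between the cuts $n-q$ and $n+q$ for all large $n$.

The length of the part of $R_n$ to the right of the cut is the length of the longest common prefix of $\rho^\omega$ and $g\sigma^n(u\sigma(u)\cdots\sigma^q(u))$. It counts the steps taken by a fixed finite automaton before it enters a sink.

The state transformations induced by the words $g\sigma^n(c)$ are eventually periodic in $n$. Along a suitable arithmetic progression, the vector of step counts, indexed by letters $c$ and starting states, therefore evolves by a fixed integer matrix. The part to the left of the cut is treated in the same way, using mirror images.

So along a progression, $|R_n|$ is a polynomially bounded integer linear recurrence sequence. By Kronecker's theorem, its nonzero characteristic roots are roots of unity. On a smaller progression it is eventually a polynomial, which is nonconstant because $|R_n|\to\infty$. Consequently, a prefix of $x$ of length $O(n^{d+1})$ contains runs of $\Omega(n)$ different lengths, together with their neighbouring letters.

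**Few different run lengths.** Since $\deg B>d$, this prefix is contained in $\beta$ followed by the image of the first $m=o(n)$ blocks of $B$. That word is generated by a straight-line grammar with $O(m)$ binary rules.

Each run, together with its two neighbouring letters, has an occurrence that crosses the middle of the right-hand side of some rule. At most two runs do so for a given rule, since each contains the $p$ letters immediately to the left or to the right of the middle. There are thus only $O(m)=o(n)$ different run lengths, a contradiction. ∎
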